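\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sat}{\mathrm{sat}}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inom}{in}
\DeclareMathOperator{\gT}{gT}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{\bf Theorem}[section]
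\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\title{Fan Structures of Generic Tropical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"omer and Schmitz proved that a graded ideal of positive depth is Cohen-Macaulay or almost-Cohen-Macaulay exactly if its generic tropical variety carries the coarsest possible fan structure. We characterize the ideals with this fan structure without any assumption on the depth, and we study the other fans that occur. Each non-vanishing local cohomology module in the intermediate range forces a specific subdivision, and the fan is an invariant of even Gorenstein liaison. For prime ideals of depth one we obtain a complete classification in every dimension: their generic tropical varieties are precisely the symmetric regular subdivisions of one explicit fan.
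\end{abstract}

\maketitle

\section{Introduction}

Over a field $K$ with trivial valuation the tropical variety $T(I)$ of a graded ideal $I\subset S=K[x_1,\ldots,x_n]$ inherits a fan structure from the Gr\"obner fan of $I$. R\"omer and Schmitz \cite{RS1} showed that after a generic change of coordinates one always arrives at the same fan, the generic tropical variety $\gT(I)$. Its support only remembers $m=\dim S/I$. It consists of the vectors in $\R^n$ whose smallest coordinate occurs at least $n-m+1$ times, and it has a coarsest fan structure $\Wc_n^m$. So the question is how $\gT(I)$ subdivides $\Wc_n^m$, and what this says about $I$.

The first answers were given in \cite{RS2}. If $S/I$ has positive depth, then $\gT(I)=\Wc_n^m$ if and only if this depth is at least $m-1$; see \cite[Theorem 4.9]{RS2}. For smaller depth one compares $\gT(I)$ with the subdivisions $\Wc_n^{m,i}$ which record the positions of the $i$ largest coordinates. By \cite[Theorem 5.9]{RS2} a depth strictly between $0$ and $m-1$ is the least $i$ for which $\gT(I)$ refines $\Wc_n^{m,i}$, provided that all generic initial ideals of $I$ have the same depth. Without this proviso the depth can still be found by inspecting one suitably chosen cone \cite[Remark 5.10]{RS2}. Since then Kaveh, Manon and Murata \cite{KMM} have computed the initial ideals along $\gT(I)$ in the Cohen-Macaulay case, and the existence results of \cite{RS1} have been generalized in \cite{HP,SC}. Frels and Schmitz \cite{FS} showed that generic Gr\"obner fans in three variables can have arbitrarily many cones. To our knowledge neither of the hypotheses in the two theorems above has been removed, and it has not been known which fans occur as generic tropical varieties.

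In this paper we remove both hypotheses, and we determine the fans of all prime ideals of depth one. For an arbitrary graded ideal of dimension $m\geq3$ we prove that $\gT(I)=\Wc_n^m$ if and only if $\depth S/I^{\sat}\geq m-1$ and $I^{\sat}/I$ is a direct sum of truncations of the polynomial ring in $m-1$ generic linear forms (Theorem \ref{coarse}). We then show that $\gT(I)$ refines $\Wc_n^{m,i}$ whenever $H^i_{\mf}(S/I)\neq0$ and $0<i<m-1$. This gives the depth formula for all ideals of positive depth. If $I$ is unmixed, then $\gT(I)$ refines $\Wc_n^{m,i}$ if and only if $i\geq\depth S/I$ (Theorem \ref{walls}). Our main result is that in depth one there are no further restrictions apart from symmetry and regularity. For $3\leq m\leq n-2$ every symmetric regular subdivision of $\Wc_n^m$ which refines all $\Wc_n^{m,i}$ is the generic tropical variety of a normal projective variety whose coordinate ring has depth one (Theorem \ref{class}). In particular, we obtain the complete list of generic tropical varieties of irreducible surfaces. For prime ideals of depth between $2$ and $m-2$ we find the coarsest fan that occurs and a large family of others, but we do not obtain a full classification.

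Section 2 collects notation and the results we quote. In Section 3 we describe $\gT(I)$ by convex functions which make sense for every graded module, and we deduce that $\gT(I)$ is constant on even liaison classes. Section 4 treats the equality $\gT(I)=\Wc_n^m$, and Section 5 the subdivisions forced by local cohomology. The construction of prime ideals with a prescribed fan is carried out in Section 6.

\section{Preliminaries}

Let $K$ be algebraically closed of characteristic $0$, let $S=K[x_1,\ldots,x_n]$ and $\mf=(x_1,\ldots,x_n)$. All ideals and modules are graded, and $S$-modules are finitely generated unless they are local cohomology modules. As in \cite{RS2} we write $\dim I$ and $\depth(I)$ for the dimension and the depth of $S/I$. We set $I^{\sat}=I:\mf^{\infty}$, and we call $I$ \emph{unmixed} if all its associated primes have the same dimension. The group $\GL_n(K)$ is identified with the group of graded automorphisms of $S$, and \emph{generic} means lying in a suitable non-empty Zariski-open set.

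For $\omega\in\R^n$ the initial ideal $\inom_{\omega}(I)$ is formed with the terms of least $\omega$-weight. The fan $T(I)$ consists of the cones of the Gr\"obner fan whose initial ideal contains no monomial. Term orders compare degrees first. Within one degree the order $\succ_{\omega}$ prefers the monomial of smaller weight and breaks ties by $\succ$. We write $\gin(I)$ for the generic initial ideal with respect to the reverse lexicographic order with $x_1\succ\ldots\succ x_n$.

The fan $\Wc_n^m$ consists of the cones $\{\omega:\omega_j=\min_k\omega_k \text{ for } j\in\Lambda\}$, where $\Lambda\subset\{1,\ldots,n\}$ has at least $n-m+1$ elements. Let $\dim I=m$ with $0<m<n$. By \cite{RS1} there is a non-empty open set $U\subset\GL_n(K)$ such that for $g\in U$ the fan $\gT(I)=T(g(I))$ does not depend on $g$, and $\inom_{\succ}(g(I))=\gin_{\succ}(I)$ for all term orders. The fan $\gT(I)$ has the same support as $\Wc_n^m$, and it is \emph{symmetric}, that is, invariant under permutations of the coordinates. It is pure and refines $\Wc_n^m$ by \cite[Corollaries 3.3 and 3.8]{RS2}. Each of its cones contains the line spanned by $\one=(1,\ldots,1)$. For $m\leq2$ these facts already force $\gT(I)=\Wc_n^m$. \emph{From now on we assume $3\leq m<n$}, and we set
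\begin{gather*}
r=m-1,\qquad A=K[x_{n-r+1},\ldots,x_n],\qquad \nf=(x_{n-r+1},\ldots,x_n)\subset A,\\
O=\cone(e_{n-r+1},\ldots,e_n),\qquad D=\{\omega\in O:\omega_1\leq\ldots\leq\omega_n\}.
\end{gather*}
Then $O+\R\one$ is a maximal cone of $\Wc_n^m$, and $\gT(I)$ is determined by the subdivision it induces on $O$.

For an $S$-module $M$ let $E^i(M)=\Ext_S^{n-i}(M,S(-n))$ be the graded dual of $H^i_{\mf}(M)$. We use the following three facts.
\begin{enumerate}
\item[(E1)] We have $\dim E^i(M)\leq i$, with equality if and only if $M$ has an associated prime of dimension $i$; see \cite[Theorem 1.1]{EHV}.
\item[(E2)] Let $J=\gin_{\succ}(I)$, where $x_1\succ\ldots\succ x_n$. Then $J$ is strongly stable and its associated primes have the form $(x_1,\ldots,x_j)$; see \cite[Section 15.9]{E}. Moreover, $S/J$ is sequentially Cohen-Macaulay, so $E^i(S/J)$ is zero or of dimension $i$; see \cite{HS}.
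\item[(E3)] If $J$ is an initial ideal of $I$, the Hilbert functions of the modules $H^i_{\mf}(S/I)$ arise from those of the $H^i_{\mf}(S/J)$ by consecutive cancellations; see \cite{SS}. In particular, for all $i$ and $d$
\begin{align*}
0&\leq\dim_KE^i(S/J)_d-\dim_KE^i(S/I)_d\\
&\leq\dim_KE^{i-1}(S/J)_d+\dim_KE^{i+1}(S/J)_d.
\end{align*}
\end{enumerate}

Finally, let $\ell_1,\ldots,\ell_k$ be generic linear forms and $M\neq0$. The forms are a filter-regular sequence on $M$, so the Koszul homology $H_1(\ell_1,\ldots,\ell_k;M)$ has finite length. They are a regular sequence if and only if $k\leq\depth M$, and this holds if and only if $M$ is a free $K[\ell_1,\ldots,\ell_k]$-module.

\section{Weight Functions and Fan Structures}

In this section we express $\gT(I)$ in a way that can be combined with exact sequences. The filtrations below are the weight filtrations used in \cite{KMM}. For cyclic modules the resulting functions are the weights of Hilbert points from geometric invariant theory; see \cite{BM}.

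\begin{defn}
For $\omega\in O$ and $s>0$ let $\af_{\omega,s}\subset S$ be the ideal generated by all $x^u$ with $\omega\cdot u\geq s$. For an $S$-module $M$, for $d\in\Z$ and $g\in\GL_n(K)$ we define the \emph{weight function}
$$h^g_{M,d}(\omega)=\int_0^{\infty}\dim_K\bigl(g^{-1}(\af_{\omega,s})M\bigr)_d\,ds .$$
If $g$ is the identity, we write $h_{M,d}$.
\end{defn}

Note that $h^g_{S/I,d}=h_{S/g(I),d}$. Since $\af_{\omega,s}$ is generated by monomials of $A$, the function $h^g_{M,d}$ depends only on the action of the $r$ linear forms $g^{-1}(x_{n-r+1}),\ldots,g^{-1}(x_n)$ on $M$, and it is additive on direct sums of $g^{-1}(A)$-modules.

Fix homogeneous generators $f_j$ of $M$. We call the expression $x^uf_j$ a \emph{term} of weight $\omega\cdot u$.

\begin{lemma}\label{greedy}
The number $h_{M,d}(\omega)$ is the largest total weight of a basis of $M_d$ consisting of terms. In particular, all weight functions are continuous, convex and piecewise linear.
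\end{lemma}

\begin{proof}
The space $(\af_{\omega,s}M)_d$ is spanned by the terms of degree $d$ and weight at least $s$. So a basis of terms has at most $\dim_K(\af_{\omega,s}M)_d$ elements of weight at least $s$. Equality holds for all $s$ if the basis is chosen greedily in order of decreasing weight. Now integrate over $s$. The last claim for general $g$ follows by a change of coordinates.
\end{proof}

\begin{lemma}\label{common}
Let $\dim I=m$ and $g\in U$. Two vectors $\omega,\omega'\in O$ lie in a common cone of $\gT(I)$ if and only if
$$h^g_{S/I,d}(\omega+\omega')=h^g_{S/I,d}(\omega)+h^g_{S/I,d}(\omega')\quad\text{for all }d.$$
\end{lemma}

\begin{proof}
Modulo $g(I)$ every monomial is a combination of $\succ_{\omega}$-standard monomials of at least the same weight. Thus $h^g_{S/I,d}(\omega)$ is the total weight of the $\succ_{\omega}$-standard monomials of degree $d$. In particular, this function is linear on the intersection of $O$ with any Gr\"obner cone, which proves one implication.

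Let $\Pi_d$ be the convex hull of the vectors $\sum_{x^u\in J_d}u$, where $J$ runs through the monomial initial ideals of $g(I)$. By the above and Lemma \ref{greedy},
$$h^g_{S/I,d}(\omega)=\sum_{|u|=d}\omega\cdot u-\min_{p\in\Pi_d}\omega\cdot p .$$
For large $d$ the Gr\"obner fan of $g(I)$ is the normal fan of the state polytope $\Pi=\Pi_1+\ldots+\Pi_d$; see \cite[Theorem 2.5]{ST}. If the equations of the lemma hold, a vertex of $\Pi$ minimizing $\omega+\omega'$ minimizes both $\omega$ and $\omega'$. So they lie in a common Gr\"obner cone. The face of this cone with $\omega+\omega'$ in its relative interior contains both vectors, and it belongs to $\gT(I)$ because $\omega+\omega'\in O$.
\end{proof}

\begin{defn}
Let $\varphi(\omega)=\min\{\omega\cdot u_1,\ldots,\omega\cdot u_q\}$ with $u_1,\ldots,u_q\in\Z^n$. A fan $\Fc$ is \emph{given by $\varphi$} on a cone $C$ if two vectors $\omega,\omega'\in C$ lie in a common cone of $\Fc$ exactly when $\varphi(\omega+\omega')=\varphi(\omega)+\varphi(\omega')$. A \emph{symmetric regular subdivision} of $\Wc_n^m$ is a symmetric fan with the same support which refines $\Wc_n^m$, whose cones contain $\R\one$, and which is given on $O$ by such a function $\varphi$.
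\end{defn}

Taking for the $u_i$ the vertices of $\Pi$, we see that every $\gT(I)$ is a symmetric regular subdivision of $\Wc_n^m$. The next statement allows us to replace $S/I$ by other modules.

\begin{prop}\label{exchange}
Let $X_1,X_2$ be $S$-modules of depth at least $m$, and let $Y$ be a module with degree preserving embeddings into both. Then for generic $g$ and all $d$ the function $h^g_{X_1/Y,d}-h^g_{X_2/Y,d}$ is linear on $O$.
\end{prop}

\begin{proof}
The module $X=(X_1\oplus X_2)/\{(y,-y):y\in Y\}$ fits into an exact sequence
$$0\rightarrow X_2\rightarrow X\rightarrow X_1/Y\rightarrow0 .$$
Let $\omega$ be in the relative interior of $O$, and set $\bfr=g^{-1}(\af_{\omega,s})$ and $\qf=g^{-1}(\nf S)$. The ideal $\af_{\omega,s}$ is extended from an $\nf$-primary ideal of $A$, and both $S$ and $X_2$ are free over $g^{-1}(A)$. Hence $S/\bfr$ and $X_2/\bfr X_2$ have finite filtrations whose factors are shifts of $S/\qf$ and of $X_2/\qf X_2$, respectively.

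The module $\Tor_1^S(S/\qf,X_1/Y)$ is the first Koszul homology of $r$ generic linear forms, so it has finite length. Thus $\Tor_1^S(S/\bfr,X_1/Y)$ has finite length. On the other hand $X_2/\qf X_2$ has depth at least $m-r=1$, so $X_2/\bfr X_2$ has no non-zero submodule of finite length. The connecting map $\Tor_1^S(S/\bfr,X_1/Y)\rightarrow X_2/\bfr X_2$ is therefore zero, and the sequence remains exact modulo $\bfr$. This gives
$$h^g_{X,d}=h^g_{X_2,d}+h^g_{X_1/Y,d}$$
on the relative interior of $O$, and on all of $O$ by continuity. In the same way $h^g_{X,d}=h^g_{X_1,d}+h^g_{X_2/Y,d}$. As $X_1$ and $X_2$ are free over $g^{-1}(A)$, their weight functions are linear.
\end{proof}

Recall that $I$ and $J$ are \emph{directly linked} if there is an ideal $\cf$ with $S/\cf$ Gorenstein such that $\cf:I=J$ and $\cf:J=I$. Two ideals are \emph{evenly linked} if they are connected by an even number of direct links; see \cite{MI}.

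\begin{cor}
If $I$ and $I'$ are evenly linked ideals of dimension $m$, then $\gT(I)=\gT(I')$ as fans.
\end{cor}

\begin{proof}
We may assume that $I$ and $I'$ are directly linked to the same ideal $J$ by $\cf$ and $\cf'$. Then $I/\cf\cong\Hom_S(S/J,S/\cf)$ is a shift of $E^m(S/J)$, and so is $I'/\cf'$. Apply Proposition \ref{exchange} to $S/\cf$ and a suitable shift of $S/\cf'$, and use Lemma \ref{common}.
\end{proof}

\section{Generic Tropical Varieties with the Coarsest Fan Structure}

We now determine all ideals with $\gT(I)=\Wc_n^m$. The link to generic initial ideals is that a symmetry of a maximal cone is inherited by the corresponding monomial ideal.

\begin{lemma}\label{sym}
Let $\dim I=m$ and let $\omega\in O$ lie in the relative interior of a maximal cone $C$ of $\gT(I)$. Let $\tau$ be a transposition of two of the last $r$ coordinates with $\tau(C)=C$. Then $\gin_{\succ_{\omega}}(I)$ is invariant under $\tau$ for every term order $\succ$.
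\end{lemma}

\begin{proof}
Choose $g\in U$ with $\tau g\in U$ and let $L=\inom_{\omega}(g(I))$. The relative interior of $C$ contains a vector of $O$ whose last $r$ coordinates are linearly independent over $\mathbb{Q}$. So $L$ is homogeneous for the $\Z^r$-grading by the exponents of the last $r$ variables. Define $\succ'$ by letting $\tau(x^u)\succ'\tau(x^v)$ if $x^u\succ x^v$. The orders $\succ$ and $\succ'$ agree on monomials of the same $\Z^r$-degree, hence $\inom_{\succ}(L)=\inom_{\succ'}(L)$. Since $\tau(\omega)$ is also in the relative interior of $C$, we have $L=\inom_{\tau(\omega)}(g(I))=\tau(\inom_{\omega}(\tau g(I)))$. Therefore
$$\gin_{\succ_{\omega}}(I)=\inom_{\succ'}(L)=\tau\bigl(\inom_{\succ}(\inom_{\omega}(\tau g(I)))\bigr)=\tau(\gin_{\succ_{\omega}}(I)).$$
\end{proof}

For the reverse lexicographic order such a symmetry can be lifted to a statement about $I$ itself. A result of a similar kind, in which a common factor is deduced from the shape of a generic initial space, is due to Fl{\o}ystad \cite{FL}. We set $\nf^0=A$ and $\nf^{\infty}=0$.

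\begin{prop}\label{split}
Assume that $\gin(I)$ is invariant under all permutations of the last $r$ variables, and let $g\in U$. Then the $A$-module $S/g(I)$ is a direct sum of shifts of modules $A/\nf^k$ with $k\in\N\cup\{\infty\}$.
\end{prop}

\begin{proof}
The monomials $w$ in $x_1,\ldots,x_{n-r}$ are an $A$-basis of $S$, and $\gin(I)=\bigoplus_wJ_ww$ with monomial ideals $J_w\subset A$ that are strongly stable and symmetric. If $J_w$ contains a monomial of degree $k$, then it contains $x_{n-r+1}^k$, hence $x_n^k$, and hence $\nf^k$. So $J_w=\nf^{k_w}$ for some $0\leq k_w\leq\infty$. The standard monomials span the space $\Gamma=\bigoplus_wA_{<k_w}w$. Let $\pi:S\rightarrow\Gamma$ be the projection with kernel $g(I)$.

Let $\GL_r(K)$ act on the last $r$ variables and fix the others. This action preserves $\Gamma$. For generic $b\in\GL_r(K)$ we have $bg\in U$, so $b\pi b^{-1}$ is the reverse lexicographic normal form modulo $bg(I)$. Fix $w$ with $k=k_w<\infty$. Every monomial which has the same degree as $x_n^kw$ and is smaller than it is divisible by $x_n^k$. Thus $x_n^k$ divides $b\pi b^{-1}(x_n^kw)$. Setting $\ell=b^{-1}(x_n)$, we find that $\ell^k$ divides $\pi(\ell^kw)$ for generic $\ell\in A_1$.

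Now write $\ell=\sum_{j=1}^ra_jx_{n-r+j}$ with indeterminates $a_j$. Then $\pi(\ell^kw)\in S[a_1,\ldots,a_r]$ is homogeneous of degree $k$ in the $a_j$. Divide it by $\ell^k$ as a polynomial in $x_n$, after inverting $a_r$. The remainder vanishes for generic values of the $a_j$, so it is zero. Since $r\geq2$, the elements $a_r$ and $\ell$ are coprime. Hence $\pi(\ell^kw)=\ell^kq_w$ with $q_w\in S[a_1,\ldots,a_r]$, and comparing degrees in the $a_j$ shows that $q_w\in S$. The $k$th powers of linear forms span $A_k$, so we get
$$\nf^{k_w}(w-q_w)\subset g(I).$$
If $k_w=\infty$, we set $q_w=0$.

Each $w-q_w$ is homogeneous. As $\ell^{k_w}q_w\in\Gamma$ for $\ell\in A_1$ and $k_w<\infty$, the expansion of $q_w$ in our $A$-basis involves only monomials $w'$ with $k_{w'}>k_w$ and $\deg w'\leq\deg w$. So up to any given degree the $w-q_w$ arise from the $w$ by a finite unitriangular matrix, and they form an $A$-basis of $S$. The submodule $\bigoplus_w\nf^{k_w}(w-q_w)$ of $g(I)$ has the Hilbert function of $\gin(I)$. It is therefore equal to $g(I)$.
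\end{proof}

\begin{thm}\label{coarse}
For any graded ideal $I\subset S$ with $\dim I=m$ the following are equivalent:
\begin{enumerate}
\item $\gT(I)=\Wc_n^m$ as a fan.
\item $\gin(I)$ is invariant under all permutations of the last $m-1$ variables.
\item For generic $g$ the $A$-module $S/g(I)$ is a direct sum of shifts of modules $A/\nf^k$ with $k\in\N\cup\{\infty\}$.
\item $\depth(I^{\sat})\geq m-1$, and for generic $g$ the $A$-module $g(I^{\sat})/g(I)$ is a direct sum of shifts of modules $A/\nf^k$ with $k\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $\succ$ be the reverse lexicographic order. Choose $\omega$ in the relative interior of $O$ with rapidly increasing last $r$ coordinates. Then $\succ$ and $\succ_{\omega}$ agree up to the largest degree of a minimal generator of $\gin(I)$; see \cite[Lemma 4.8]{RS2}. So $\gin(I)\subset\gin_{\succ_{\omega}}(I)$, and the ideals are equal because they have the same Hilbert function. Lemma \ref{sym} for $C=O+\R\one$ now gives (2).

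By Proposition \ref{split}, (2) implies (3). In each degree the weight function of $A/\nf^k$ is that of $A$ or is zero. So under (3) all $h^g_{S/I,d}$ are linear on $O$. By Lemma \ref{common} the cone $O$ is then not subdivided, which is (1).

For generic $g$ the variable $x_n$ is regular on $S/g(I^{\sat})$, so $g(I^{\sat})/g(I)$ is the $\nf$-torsion submodule of $S/g(I)$. The quotient $S/g(I^{\sat})$ is free over $A$ if and only if $\depth(I^{\sat})\geq m-1$, and in that case it splits off. Hence (3) and (4) are equivalent.
\end{proof}

If $\depth(I)>0$, then $I=I^{\sat}$ and the equivalence of (1) and (4) is \cite[Theorem 4.9]{RS2}. In depth zero the second condition in (4) cannot be omitted.

\begin{ex}
Let $f\neq0$ be a form of positive degree, $I_1=f\mf$ and $I_2=f\cdot(x_1,\ldots,x_{n-1},x_n^2)$. Both ideals have dimension $m=n-1$, depth $0$ and saturation $(f)$. As $(f)/I_1$ is a shift of $K$, we have $\gT(I_1)=\Wc_n^m$. In generic coordinates $(f)/I_2$ is a cyclic $A$-module of length $2$. No module $A/\nf^k$ has length $2$, so $\gT(I_2)\neq\Wc_n^m$.
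\end{ex}

\section{Generic Tropical Varieties and Local Cohomology}

In this section we find subdivisions that $\gT(I)$ has to refine. The fans $\Wc_n^{m,i}$ below were introduced in \cite[Definition 5.4]{RS2}.

\begin{defn}
For $0<i<m-1$ let $\Wc_n^{m,i}$ be the subdivision of $\Wc_n^m$ whose open maximal cones are the images of
$$\{\omega\in\R^n:\omega_1=\ldots=\omega_{n-m+1}<\omega_{n-m+2},\ldots,\omega_{n-i}<\omega_{n-i+1},\ldots,\omega_n\}$$
under permutations of the coordinates. For $0<t<m-1$ let $\Bc_n^{m,t}$ be the common refinement of $\Wc_n^{m,t},\ldots,\Wc_n^{m,m-2}$.
\end{defn}

A maximal cone of $\Bc_n^{m,t}$ is specified by the positions of the $n-m+1$ smallest and the $t$ largest coordinates, together with a total order of the others. So there are $n!/((n-m+1)!\,t!)$ of them. The maximal cones of $\Bc_n^{m,1}$ are the images of $D+\R\one$ under permutations.

\begin{lemma}\label{cross}
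Let $\dim I=m$ and $0<i<m-1$. Assume that $\gT(I)$ does not refine $\Wc_n^{m,i}$. Then some $\omega\in D$ with $\omega_{n-i}=\omega_{n-i+1}$ lies in the relative interior of a maximal cone of $\gT(I)$. Moreover, there is a term order $\succ$ with $x_1\succ\ldots\succ x_n$ such that $E^i(S/\gin_{\succ}(I))=0$.
\end{lemma}

\begin{proof}
Suppose there is no such $\omega$. By symmetry, and because $\gT(I)$ refines $\Wc_n^m$, every open maximal cone of $\gT(I)$ is then covered by the open maximal cones of $\Wc_n^{m,i}$. Being connected, it lies in one of them. Refinement can be checked on maximal cones \cite[Proposition 3.5]{RS2}, so this contradicts the assumption.

Now take such an $\omega$. The transposition $\tau$ of $n-i$ and $n-i+1$ fixes $\omega$, and hence the maximal cone containing it. Let $\succ$ be the order that compares $\omega$-weights and breaks ties reverse lexicographically. Then $x_1\succ\ldots\succ x_n$, and $J=\gin_{\succ}(I)$ is $\tau$-invariant by Lemma \ref{sym}. If $E^i(S/J)\neq0$, then $(x_1,\ldots,x_{n-i})$ is an associated prime of $J$ by (E1) and (E2). Applying $\tau$, so is $(x_1,\ldots,x_{n-i-1},x_{n-i+1})$, which contradicts (E2).
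\end{proof}

The next lemma is a direct consequence of (E3). It is a chain property for associated primes, of the type known for initial ideals of toric ideals from \cite{HT}.

\begin{lemma}\label{chain}
Let $I$ be unmixed of dimension $m$ and let $J=\gin_{\succ}(I)$, where $x_1\succ\ldots\succ x_n$. Then $E^i(S/J)\neq0$ for $\depth(I)\leq i\leq m$.
\end{lemma}

\begin{proof}
Note that $\depth(I)\geq1$. For $i=\depth(I)$ the claim follows from the first inequality in (E3). Suppose that $E^i(S/J)\neq0$ and $E^{i+1}(S/J)=0$ for some $1\leq i<m$. By (E3) the Hilbert function of $E^i(S/J)$ is bounded by that of $E^i(S/I)\oplus E^{i-1}(S/J)$. The latter module has dimension less than $i$ by (E1), since $I$ is unmixed. But $E^i(S/J)$ has dimension $i$ by (E2), a contradiction.
\end{proof}

\begin{thm}\label{walls}
Let $I\subset S$ be any graded ideal with $\dim I=m$, and let $0<i<m-1$.
\begin{enumerate}
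\item If $H^i_{\mf}(S/I)\neq0$, then $\gT(I)$ refines $\Wc_n^{m,i}$.
\item If $i<\depth(I)$, then $\gT(I)$ does not refine $\Wc_n^{m,i}$.
\item If $I$ is unmixed, then $\gT(I)$ refines $\Wc_n^{m,i}$ if and only if $i\geq\depth(I)$.
\end{enumerate}
In particular, whenever $0<\depth(I)<m-1$ we have
$$\depth(I)=\min\{i:\gT(I)\text{ refines }\Wc_n^{m,i}\}.$$
\end{thm}

\begin{proof}
If $H^i_{\mf}(S/I)\neq0$, then $E^i(S/J)\neq0$ for every generic initial ideal $J$ of $I$ by (E3). So (1) follows from Lemma \ref{cross}.

Let $i<\depth(I)$. For generic $g$ the ring $S/g(I)$ is free over $K[x_{n-i},\ldots,x_n]$, so its weight functions are linear on $\cone(e_{n-i},\ldots,e_n)$. Let $\omega=e_{n-i}+\ldots+e_n$. For $j\geq n-i$ the vectors $e_j$ and $\omega-e_j$ lie in a common cone of $\gT(I)$ by Lemma \ref{common}. Hence the cone with $\omega$ in its relative interior contains $e_{n-i},\ldots,e_n$. A cone of $\Wc_n^{m,i}$ contains at most $i$ standard basis vectors, and (2) follows.

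Statement (3) follows from (2) together with Lemmas \ref{cross} and \ref{chain}. The formula follows from (1) and (2), as $H^t_{\mf}(S/I)\neq0$ for $t=\depth(I)$.
\end{proof}

\begin{cor}\label{count}
Let $I$ be unmixed with $\dim I=m$ and $\depth(I)=t<m-1$. Then $\gT(I)$ refines $\Bc_n^{m,t}$, so it has at least $n!/((n-m+1)!\,t!)$ maximal cones.
\end{cor}

Every fan $\Wc_n^{m,t}$ is a generic tropical variety by \cite[Proposition 5.11]{RS2}. Theorem \ref{walls} shows that for $t<m-2$ it never comes from an unmixed ideal.

\begin{ex}
For $I=(x_1^2,x_1x_2,x_1x_3^2,x_1x_3x_4)\subset K[x_1,\ldots,x_5]$ a computation reported at the end of \cite[Section 5]{RS2} gives $60$ maximal cones, twice as many as $\Wc_5^{4,1}$ has. This ideal has associated primes of dimensions $1$ and $2$. By (E1) and Theorem \ref{walls} the fan $\gT(I)$ refines $\Bc_5^{4,1}$, which accounts for all $60$ cones.
\end{ex}

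\section{Generic Tropical Varieties of Prime Ideals}

We now prove a converse to Corollary \ref{count}. Given
$$\varphi(\omega)=\min\{\omega\cdot u_1,\ldots,\omega\cdot u_q\}\quad\text{with }u_1,\ldots,u_q\in\Z^n,$$
we look for a prime ideal whose generic tropical variety is given by $\varphi$ on $D$. We first encode $\varphi$ in a module supported at one point of $\PP^{n-1}$. Then we pass to a submodule of finite colength of a free module, and finally to an ideal.

To control generic coordinates we use the group $V$ of all $v\in\GL_n(K)$ such that $v(x_j)-x_j$ is a combination of $x_1,\ldots,x_{j-1}$ for each $j$. On a free module with a fixed basis $V$ acts through the coefficients. The following argument is familiar from the theory of generic initial ideals; see \cite[Section 15.9]{E}.

\begin{lemma}\label{cell}
A generic $g$ can be written as $g=bv$, where $v\in V$ and $b(x_j)$ is a combination of $x_j,\ldots,x_n$ for each $j$. For such $g$ we have $h^g_{M,d}=h^v_{M,d}$ on $D$ for every module $M$. If $M=N_1/N_2$ for $V$-stable submodules $N_2\subset N_1$ of a free module, then $h^g_{M,d}=h_{M,d}$ on $D$.
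\end{lemma}

\begin{proof}
The first claim is the LU decomposition. For $\omega\in D$ the ideal $\af=\af_{\omega,s}$ is fixed by $b$, so $g^{-1}(\af)=v^{-1}(\af)$. In the last case $v^{-1}(\af)N_1+N_2=v^{-1}(\af N_1+N_2)$ has the same Hilbert function as $\af N_1+N_2$.
\end{proof}

Adding the same vector to all $u_i$ changes $\varphi$ by a linear function. So we may assume that all $u_i$ have non-negative entries and that the last entry of $u_1$ is $0$. Let $\pfr=(x_1,\ldots,x_{n-1})$ and write $x^{u_i}=w_ix_n^{c_i}$ with $w_i\in K[x_1,\ldots,x_{n-1}]$. Let $J_i\subset S$ be generated by the monomials in $x_1,\ldots,x_{n-1}$ which are greater than $w_i$ in the degree lexicographic order. This ideal is strongly stable, and it contains $\pfr w_i$ and a power of $\pfr$. We define
\begin{gather*}
F=\bigoplus_{i=1}^qS\varepsilon_i\ \text{ with }\deg\varepsilon_i=-|u_i|,\qquad f=\sum_{i=1}^qx^{u_i}\varepsilon_i\in F_0,\\
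N'=\bigoplus_{i=1}^qJ_i\varepsilon_i,\qquad N=N'+Sf,\qquad M=F/N .
\end{gather*}
Choose $c\geq1$ such that $N'$ is generated in degrees at most $c$, and let $L=N_{\geq c}$.

\begin{lemma}\label{point}
The variable $x_n$ is a non-zero-divisor on $M$. Moreover, for generic $g$ the following functions are linear on $D$:
\begin{enumerate}
\item $h^g_{M,d}$ for $d<0$, and $h^g_{M,d}+\varphi$ for $d\geq0$;
\item $h^g_{L,d}$ for all $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $F/N'$ is free over $K[x_n]$ on the elements $w\varepsilon_i$, where $w\notin J_i$ is a monomial in $x_1,\ldots,x_{n-1}$. Since $\pfr f\subset N'$, we have $N/N'=K[x_n]f$. This is a direct summand over $K[x_n]$, because the coefficient of $w_1\varepsilon_1$ in $f$ is $1$. Hence $M$ is free over $K[x_n]$.

Replacing variables of $x^{u_i}$ by variables of smaller index yields monomials of $J_i$. So $v(f)-f\in N'$ for $v\in V$. As the $J_i$ are strongly stable, $N'$, $N$ and $L$ are $V$-stable. By Lemma \ref{cell} it suffices to prove (1) and (2) with $g$ replaced by the identity.

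(1) We apply Lemma \ref{greedy} to the generators $\varepsilon_i$. The terms in $N'$ are zero in $M$. For $d<0$ the remaining terms of degree $d$ are a basis of $M_d$. For $d\geq0$ they satisfy the single relation $\sum_ix_n^dx^{u_i}\varepsilon_i=0$, so a basis is obtained by omitting exactly one of these $q$ terms. The least weight of an omitted term is $d\omega_n+\varphi(\omega)$, which proves the claim.

(2) Let $d\geq c$ and $\omega\in D$. A basis of $L_d$ is given by $x_n^df$ and the monomials $z\varepsilon_i\in N'_d$. In the manner of \cite{EK} we write $z=z'z''$, where $z''$ is the product of the $d-c$ variables of $z$ of largest index, counted with multiplicity. Now $z\varepsilon_i$ is a multiple of a monomial in $N'_c$ and $J_i$ is strongly stable, so $z'\varepsilon_i\in N'_c$. Assign to $z\varepsilon_i$ the $\omega$-weight of $z''$ as its \emph{value}, and to $x_n^df$ the value $(d-c)\omega_n$. Note that the value of $z\varepsilon_i$ is the largest weight of a divisor of $z$ of degree $d-c$.

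We claim that $(\af_{\omega,s}L)_d$ is spanned by the basis elements of value at least $s$. It contains them by construction. Conversely, $L$ is generated by $L_c$, so $(\af_{\omega,s}L)_d$ is spanned by products of a monomial $x^u$ of degree $d-c$ and weight at least $s$ with a basis element of $L_c$. One possible product is $x_n^{d-c}\cdot x_n^cf$, which then has value at least $s$. Since $\pfr f\subset N'$, every other product is a sum of monomials of $N'_d$ divisible by $x^u$, and these have value at least $s$. This proves the claim. So $h_{L,d}(\omega)$ is the sum of all values, which is linear in $\omega$.
\end{proof}

We want to glue $L$ and $M$ in such a way that their weight functions add up. This requires an annihilator which does not depend on $\omega$ and $s$. Fix $\lambda\geq1$ with $\pfr^{\lambda}M=0$.

\begin{lemma}\label{tor}
Assume that $g^{-1}(x_j)\notin\pfr$ for all $j$. Let $\omega\in D$, $s>0$ and $\bfr=g^{-1}(\af_{\omega,s})$. Then $\mf^{\lambda}\Tor_1^S(S/\bfr,M)=0$.
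\end{lemma}

\begin{proof}
As $x_n$ is a non-zero-divisor on $M$, the $\lambda$ factors of the filtration of $M$ by the submodules $0:_M\pfr^j$ are torsion-free, hence free, over $S/\pfr=K[x_n]$. So it is enough to show that $\mf$ annihilates $\Tor_1^S(S/\bfr,S/\pfr)=(\bfr\cap\pfr)/\bfr\pfr$.

Let $\ell_j$ be the scalar multiple of $g^{-1}(x_j)$ which is congruent to $x_n$ modulo $\pfr$. Then $\bfr$ is a monomial ideal in $\ell_1,\ldots,\ell_n$. Since $\omega_n$ is the largest coordinate of $\omega$, a monomial of $\bfr$ stays in $\bfr$ if a factor $\ell_j$ is replaced by $\ell_n$. A form in the $\ell_j$ lies in $\pfr$ if and only if its coefficients add up to zero. Thus $(\bfr\cap\pfr)_d$ is spanned by the differences $z-\ell_n^d$ for monomials $z\in\bfr_d$. Replacing one factor at a time, we see that it is spanned by elements $(\ell_j-\ell_n)z'$, where $\ell_jz'$ is a monomial of $\bfr$. For these we have
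$$\ell_n\cdot(\ell_j-\ell_n)z'=(\ell_j-\ell_n)\cdot\ell_nz'\in\pfr\bfr .$$
Hence $\pfr+(\ell_n)=\mf$ annihilates $(\bfr\cap\pfr)/\bfr\pfr$.
\end{proof}

Choose $k_0$ with $x_n^{k_0}F\subset F_{\geq c}$, let $k=k_0+\lambda$, and set $Q=L+x_n^kF\subset F$.

\begin{prop}\label{glue}
The module $F/Q$ is non-zero and of finite length. For generic $g$ the functions $h^g_{Q,d}$ for $d<k$ and $h^g_{Q,d}+\varphi$ for $d\geq k$ are linear on $D$.
\end{prop}

\begin{proof}
The module $F/Q$ is annihilated by $x_n^k$ and by a power of $\pfr$. It is non-zero because $Q\subset F_{\geq1}$. Since $x_n$ is a non-zero-divisor on $M$ and $x_n^kN\subset L$, we have $L\cap x_n^kF=x_n^kN$. So there is an exact sequence
\begin{equation}\label{ext}
0\rightarrow L\rightarrow Q\rightarrow M(-k)\rightarrow0 .
\end{equation}
Multiplication by $x_n^k$ maps the sequence $0\rightarrow N\rightarrow F\rightarrow M\rightarrow0$ to (\ref{ext}), and up to the shift it induces the identity on $M$.

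Let $\bfr$ be as in Lemma \ref{tor}. Let $\partial:\Tor_1^S(S/\bfr,M)\rightarrow N/\bfr N$ be the connecting map, and let $\mu:N/\bfr N\rightarrow L/\bfr L$ be induced by $x_n^{k_0}:N\rightarrow L$. By naturality the connecting map of (\ref{ext}) sends $\xi$ to $x_n^{\lambda}\mu\partial(\xi)=\mu\partial(x_n^{\lambda}\xi)$, which is zero by Lemma \ref{tor}. Hence (\ref{ext}) remains exact modulo $\bfr$, and
$$h^g_{Q,d}=h^g_{L,d}+h^g_{M,d-k}\quad\text{on }D.$$
The claim now follows from Lemma \ref{point}.
\end{proof}

The last step is the classical construction of varieties with prescribed cohomology from Bourbaki sequences; compare \cite{EG,RA}. We need the following standard consequence of Kleiman's transversality theorem \cite{KL} and the Hilbert-Burch theorem \cite[Theorem 20.15]{E}. Let $\mathcal{E}$ be a globally generated vector bundle of rank $\rho\geq2$ on $\PP^{n-1}$. The degeneracy scheme $X$ of $\rho-1$ generic sections is empty or locally Cohen-Macaulay of pure codimension $2$, its singular locus has codimension at least $6$ in $\PP^{n-1}$, and the sections give an exact sequence
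$$0\rightarrow\mathcal{O}^{\rho-1}\rightarrow\mathcal{E}\rightarrow\Ic_X(c_1(\mathcal{E}))\rightarrow0 .$$

\begin{prop}\label{prime}
Let $m\leq n-2$. For every $\varphi$ there is a prime ideal $P\subset S$ with $\dim P=m$ and $\depth(P)=1$ such that $\gT(P)$ is given by $\varphi$ on $D$. The projective variety defined by $P$ is normal and locally Cohen-Macaulay, and it is smooth if $m\leq4$.
\end{prop}

\begin{proof}
First let $n=m+2\geq5$. Set $H=F/Q$ and choose an exact sequence $0\rightarrow Z\rightarrow F'\rightarrow Q\rightarrow0$ with $F'$ free and $Z$ of rank $\rho\geq2$. As $H$ has finite length, the sheaves $\widetilde{Q}=\widetilde{F}$ and $\widetilde{Z}$ are locally free. Moreover $H^0_*(\widetilde{Z})=Z$ and $H^1_*(\widetilde{Z})\cong H^1_{\mf}(Q)\cong H$.

For large $\delta$ we apply the quoted result to $\widetilde{Z}(\delta)$. Let $G=S(-\delta)^{\rho-1}$, let $P$ be the saturated ideal of $X$, and let $a=c_1(\widetilde{Z})+(\rho-1)\delta$. Since $H^1_*(\widetilde{G})=H^2_*(\widetilde{G})=0$, we obtain
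$$Z/G\cong P(a)\quad\text{and}\quad H^1_*(\Ic_X)\cong H(-a).$$
As $H\neq0$, the scheme $X$ is not empty, $\dim P=m$ and $\depth(P)=1$. For large $\delta$ we have $H^1(\Ic_X)=H_{-a}=0$, so $X$ is connected. It is normal by Serre's criterion. Thus $X$ is integral and $P$ is prime. If $m\leq4$, then $n-1\leq5$ and $X$ is smooth.

The module $Y=Z/G$ embeds into $F'/G$ with quotient $Q$, and into $S(a)$ with quotient $(S/P)(a)$. Both $F'/G$ and $S(a)$ have depth at least $n-1\geq m$. By Proposition \ref{exchange} the function $h^g_{S/P,d+a}-h^g_{Q,d}$ is linear for generic $g$ and all $d$. Now Proposition \ref{glue} and Lemma \ref{common} show that $\gT(P)$ is given by $\varphi$ on $D$.

Let $n>m+2$. On $D$ the function $\varphi$ depends only on the last $r$ coordinates. So we can construct $P'$ as above in the polynomial ring $S'$ on the last $m+2$ variables. Let $P$ be its preimage under the map $S\rightarrow S'$ sending the other variables to zero. The weight functions $h^g_{S/P,d}$ depend only on the images of $g^{-1}(x_{n-r+1}),\ldots,g^{-1}(x_n)$ in $S'$. For generic $g$ these are generic linear forms of $S'$, so $P$ has the required properties.
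\end{proof}

We can now classify the generic tropical varieties of prime ideals of depth one. The assumption $m\leq n-2$ is no restriction, since an unmixed ideal of dimension $n-1$ is principal.

\begin{thm}\label{class}
Let $3\leq m\leq n-2$. For a fan $\Fc$ in $\R^n$ the following are equivalent:
\begin{enumerate}
\item $\Fc=\gT(P)$ for a graded prime ideal $P$ with $\dim P=m$ and $\depth(P)=1$.
\item $\Fc=\gT(I)$ for an unmixed graded ideal $I$ with $\dim I=m$ and $\depth(I)=1$.
\item $\Fc$ is a symmetric regular subdivision of $\Wc_n^m$ which refines $\Bc_n^{m,1}$.
\end{enumerate}
In (1) the variety of $P$ can be chosen normal and locally Cohen-Macaulay, and smooth if $m\leq4$.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Section 3 and Corollary \ref{count}. Assume (3), let $\Fc$ be given by $\varphi$ on $O$, and choose $P$ as in Proposition \ref{prime}. By Corollary \ref{count} the fan $\gT(P)$ also refines $\Bc_n^{m,1}$. So both $\Fc$ and $\gT(P)$ arise by permuting coordinates from a subdivision of $D+\R\one$. Two vectors of $D$ lie in a common cone of one of these subdivisions if and only if they do so in the other. A maximal cone is the set of vectors which share a cone with any one of its interior points, and a general point of $D$ is interior to a maximal cone in both subdivisions. Hence the subdivisions have the same maximal cones, and $\Fc=\gT(P)$.
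\end{proof}

\begin{ex}
Let $m=3$ and $n\geq5$. A symmetric regular subdivision of $\Wc_n^3$ is determined by a finite set $\Sigma$ of positive rational numbers which is closed under inversion: each cone $\cone(e_i,e_j)+\R\one$ is cut along the vectors $e_i+\sigma e_j$ with $\sigma\in\Sigma$. Every such set arises, as one sees from $\varphi(\omega)=\sum_{a/b\in\Sigma}\min\{a\omega_{n-1},b\omega_n\}$. The subdivision refines $\Bc_n^{3,1}$ if and only if $1\in\Sigma$. By Theorems \ref{coarse} and \ref{class}, the set $\Sigma$ comes from an irreducible reduced surface in $\PP^{n-1}$ if and only if $\Sigma=\emptyset$ or $1\in\Sigma$. Each of these sets comes from a smooth surface.
\end{ex}

By taking cones we get examples of every depth. In particular, Corollary \ref{count} cannot be improved.

\begin{cor}
Let $m\leq n-2$ and $0<t<m-1$. Assume that $\varphi$ does not depend on the last $t-1$ coordinates. Then there is a prime ideal $P$ with $\dim P=m$ and $\depth(P)=t$ such that $\gT(P)$ is given by $\varphi$ on $D$. For $\varphi=0$ we have $\gT(P)=\Bc_n^{m,t}$.
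\end{cor}

\begin{proof}
Let $S'=K[x_1,\ldots,x_{n-t+1}]$. Proposition \ref{prime} gives a prime ideal $P'\subset S'$ of dimension $m-t+1\geq3$ and depth $1$ for $\varphi$. Then $P=P'S$ is prime of dimension $m$ and depth $t$. A generic $v\in V$ restricts to a generic element $v'$ of the corresponding group for $S'$, and $v(P)=v'(P')S$. For $\omega\in D$ let $\bar{\omega}$ consist of its first $n-t+1$ coordinates. By Lemma \ref{greedy} the function $h^v_{S/P,d}(\omega)$ differs by a linear function from
$$\sum_zh^{v'}_{S'/P',d-\deg z}(\bar{\omega}),$$
where $z$ runs through the monomials in the last $t-1$ variables. The summands are subadditive, so the sum is additive on a pair of vectors if and only if each summand is. The first claim now follows from Lemmas \ref{cell} and \ref{common}.

If $\varphi=0$, then $D$ lies in a single maximal cone $C$ of $\gT(P)$, and all maximal cones are images of $C$ under permutations. Let $0<i<t$. By Theorem \ref{walls} and Lemma \ref{cross} the transposition of $n-i$ and $n-i+1$ fixes an interior point of $C$, and hence $C$. The permutations of the first $n-m+1$ coordinates fix $C$ as well. So $\gT(P)$ has at most $n!/((n-m+1)!\,t!)$ maximal cones, and it equals $\Bc_n^{m,t}$ by Corollary \ref{count}.
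\end{proof}

\end{document}
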